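# The subquotients of Arason's filtration and the wild Witt group of a dyadic valued field

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary valued field of residue characteristic 2, we compute the quotient of any two terms of Arason's filtration of the Witt group, using Artin–Schreier operators on a truncated tensor square. This extends Verstraete's computation of the graded pieces. It determines the wild part of the Witt group, and the whole group when the field is Henselian. We also prove that the filtration is strictly compatible with the powers of the fundamental ideal, and describe the induced filtrations by logarithmic differential forms. There is no hypothesis on the rank, the defect or the characteristic.

**Classification (MSC 2020):** 11E81, 12J10, 19D45

**Contents**

1. Lattices and truncated tensors
2. Structure of the subquotients
3. The powers of the fundamental ideal
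4. Relation with Verstraete's results

Springer [Sp] computed the Witt group of a complete discretely valued field whose residue characteristic is not 2. In residue characteristic 2, his description only reaches the tame subgroup; see Elomary and Tignol [ET]. The rest of the group was studied by Aravire and Jacob [AJ] for maximally complete fields with perfect residue field, and by Arason [Ar], who filtered the Witt group of a discretely valued field. Verstraete [V] extended the filtration to all valued fields and determined its graded pieces.

These pieces leave extension problems open. For a nondiscrete valuation they can also miss almost the entire group, because a Witt class need not have a least depth (Example 0.1). Here we determine every subquotient of the filtration.

Throughout, $v\colon F\to\Gamma\cup\{\infty\}$ is a valuation with $\Gamma$ divisible. Its valuation ring is $\mathcal O$, its value group is $\Gamma_F$, and its residue field $\overline F$ has characteristic 2. Put $F_{\ge\gamma}=\{a\mid v(a)\ge\gamma\}$ and $e=v(2)$, so that $e=e/2=\infty$ in characteristic 2. The indices $\varepsilon,\delta$ always lie in $\Gamma$.

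Let $[a,b]$ be the form $ax^2+xy+by^2$, or its Witt class. For $\varepsilon<e$, let $W_\varepsilon\subset W_q(F)$ be generated by the $[a,b]$ with $v(ab)\ge-2\varepsilon$. In characteristic 0, put $W_e=W_q(F)$. By [V, Corollary 4.12], the $W_\varepsilon$ with $\varepsilon\ge0$ form Arason's filtration. The *tame* subgroup is $W_0$, and the *wild part* is $W_q(F)/W_0$.

**1)** Verstraete's theorem concerns the quotients $W_\varepsilon/\bigcup_{\delta<\varepsilon}W_\delta$ for $\varepsilon>0$. It identifies each of them with a direct sum of copies of $\overline F\otimes_{\overline F^2}\overline F$, of $\overline F\wedge_{\overline F^2}\overline F$, or of $W(\overline F)$.

**2) (Main result)** For $0<\varepsilon-\delta\le e/2$, let $T_{\varepsilon,\delta}$ be the abelian group generated by symbols $a\otimes b$, where $a,b\in F$ and $v(ab)\ge-2\varepsilon$. The relations, imposed whenever all their symbols are defined, are additivity in each variable and
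$$c^2a\otimes b=a\otimes c^2b,\qquad a\otimes b=0\ \text{ if } v(ab)\ge-2\delta .$$
This group is killed by 2. Let $\sigma$ exchange the two factors, and put $S_{\varepsilon,\delta}=T_{\varepsilon,\delta}/(1+\sigma)T_{\varepsilon,\delta}$.

**Theorem A.** *Let $0\le\delta<\varepsilon\le e$.*

*(a) If $\varepsilon\le2\delta$, there is a canonical isomorphism*
$$\kappa\colon W_\varepsilon/W_\delta\xrightarrow{\ \sim\ }K_{\varepsilon,\delta}:=\ker\bigl(\psi\colon T_{\varepsilon,\delta}\to S_{\varepsilon,\delta}\bigr),\qquad \psi(a\otimes b)=a\otimes(b-4ab^2).$$
*It is given by*
$$\kappa[a,b]=a\otimes\frac b{1-4ab}+b\otimes\frac a{1-4ab}\quad(v(4ab)>0),\qquad \kappa\langle a\rangle=a\otimes\frac1{4a}\quad(\varepsilon=e).\tag{0.1}$$

*(b) If $\varepsilon\le e/2$, then $a\otimes b\mapsto[a,b]$ induces an isomorphism*
$$C_{\varepsilon,\delta}:=\operatorname{coker}\bigl(\wp\colon T_{\varepsilon/2,\delta/2}\to S_{\varepsilon,\delta}\bigr)\xrightarrow{\ \sim\ }W_\varepsilon/W_\delta,\qquad \wp(a\otimes b)=a\otimes(b-ab^2).$$

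*(c) If $\delta<e/2<\varepsilon$, there is an exact sequence*
$$0\to C_{e/2,\delta}\to W_\varepsilon/W_\delta\to K_{\varepsilon,e/2}\to0 .$$
*Its class in $\operatorname{Ext}^1_{\mathbb Z}(K_{\varepsilon,e/2},C_{e/2,\delta})=\operatorname{Hom}(K_{\varepsilon,e/2},C_{e/2,\delta})$ is induced by $a\otimes b\mapsto a\otimes2b$.*

The three cases cover all pairs $(\varepsilon,\delta)$. In particular they determine the wild part with its filtration. Corollary 4.1 adds the tame part for Henselian fields.

The model for Theorem A is Kato's description [K], for a field $k$ of characteristic 2, of $W(k)$ and $W_q(k)$ as the kernel and cokernel of an operator $\wp$ on $k\otimes_{k^2}k$. When $\operatorname{char}F=2$, his result already gives a presentation of $W_q(F)/W_\delta$. The new content of (b) in that case is that relations among generators of $W_\varepsilon$ never require deeper generators.

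**Example 0.1.** Let $F=\mathbb Q_2(2^{1/2},2^{1/4},\dots)$, with $e=1$. The graded pieces in 1) all vanish, except for one copy of $\mathbb Z/2$ at $\varepsilon=1$.

Since $F^\times=F^{\times2}(1+2\mathcal O)$, multiplication identifies $T_{\varepsilon,\delta}=S_{\varepsilon,\delta}$ with $F_{\ge-2\varepsilon}/F_{\ge-2\delta}$. Hence $K_{1,1/2}=\{0,\frac14\}$, and $C_{1/2,0}$ has the basis $2^{-\gamma}$ for $\gamma\in\mathbb Z[\frac12]\cap(\frac12,1]$. The extension class sends $\frac14$ to $2^{-1}$. Therefore
$$W_q(F)/W_0\simeq\mathbb Z/4\ \oplus\bigoplus_{\gamma\in\mathbb Z[1/2]\cap(1/2,1)}\mathbb Z/2 .$$

**3)** Let $I$ be the fundamental ideal of the Witt ring $W(F)$, generated by the forms $\langle\!\langle a\rangle\!\rangle=\langle1,-a\rangle$. Let $I_q$ be the group of even-dimensional quadratic Witt classes, and $I_q^n=I^{n-1}I_q$. Write $H^n_\varepsilon$ for the image of $I^n_q\cap W_\varepsilon$ in $I_q^n/I_q^{n+1}$.

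Let $\Omega^1(\log)$ be the $\mathcal O$-module generated by symbols $\operatorname{dlog}a$, for $a\in F^\times$, subject to $\operatorname{dlog}(ab)=\operatorname{dlog}a+\operatorname{dlog}b$ and
$$(a+b)\operatorname{dlog}(a+b)=a\operatorname{dlog}a+b\operatorname{dlog}b\qquad(a,b\in\mathcal O;\ \ 0\operatorname{dlog}0=0).$$
Let $\Omega^n(\log)$ be its $n$-th exterior power, and put
$$\Omega^n_{\varepsilon,\delta}=(F_{\ge-2\varepsilon}/F_{\ge-2\delta})\otimes_{\mathcal O}\Omega^n(\log).$$
Below, $\omega$ denotes a product of symbols $\operatorname{dlog}a_i$, and $d(c\omega)=c\operatorname{dlog}c\wedge\omega$.

**Theorem B.** *Let $0\le\delta<\varepsilon\le e$ and $n\ge1$. Then $I^n_q\cap W_\delta=I^{n-1}W_\delta$, and there are canonical isomorphisms*
$$H^n_\varepsilon/H^n_\delta\simeq\begin{cases}\ker\bigl(\psi\colon\Omega^n_{\varepsilon,\delta}\to\Omega^n_{\varepsilon,\delta}/d\Omega^{n-1}_{\varepsilon,\delta}\bigr)&\text{if }\varepsilon\le2\delta,\\[3pt] \operatorname{coker}\bigl(\wp\colon\Omega^{n-1}_{\varepsilon/2,\delta/2}\to\Omega^{n-1}_{\varepsilon,\delta}/d\Omega^{n-2}_{\varepsilon,\delta}\bigr)&\text{if }\varepsilon\le e/2,\end{cases}$$
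*where $\psi(c\omega)=(c-4c^2)\omega$ and $\wp(c\omega)=(c-c^2)\omega$.*

For Henselian discrete valuations, the graded pieces of this filtration go back to Kato, Bloch–Kato [BK] and Jacob [J]. Kato, Leal and Saito [KLS] treat characters of complete discretely valued fields in a range analogous to $\varepsilon\le2\delta$. Izquierdo, Lucchini Arteche and Manzano Flores [ILM] recently computed the graded pieces of Milnor $K$-theory modulo $p$ for Henselian fields of mixed characteristic with dense value group of rank one. Theorem B concerns only $p=2$, but it allows any rank, needs no Henselian hypothesis, and accounts for the classes that no graded piece detects.

Section 1 sets up the linear algebra, and Section 2 proves Theorem A by elementary means. Section 3 deduces Theorem B, using Kato's theorem on logarithmic forms and the Milnor conjecture. Section 4 recovers the groups in 1) and treats Henselian fields.

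## 1. Lattices and truncated tensors

### 1.1 Normalisation

Consider the $\Gamma$-graded ring
$$R=\bigoplus_{\gamma\in\Gamma}F_{\ge\gamma}X^\gamma\subset F[X^\Gamma].$$
The element $aX^\gamma$ has degree $\gamma$ and *order* $v(a)-\gamma$. Put $t^\mu=X^{-\mu}$. A nonzero homogeneous element of order $\mu$ is $t^\mu$ times a unit of $R$.

From now on, elements, bases and maps of graded modules are homogeneous. Setting $X=1$ turns identities over $R$ into identities over $F$.

**Lemma 1.1.** *Over $R$ or $R/t^\lambda R$, the following hold.*

1. *A map between finite free modules is diagonal in suitable bases.*
2. *The matrix of a symmetric bilinear form, or of a symmetric tensor, is block diagonal in a suitable basis. The blocks have size 1 or 2, and in a block of size 2 the off-diagonal entry has strictly smaller order than the diagonal entries.*

*Proof.* An entry of least order divides all the others, so it can serve as a pivot. In (2), use a diagonal pivot if there is one. Otherwise the $2\times2$ principal submatrix containing a pivot is that pivot times an invertible matrix, and it splits off. ∎

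### 1.2 Depth of lattices

Let $(V,q)$ be a nonsingular quadratic space with polar form $b_q$, and extend scalars to $F[X^\Gamma]$. A *lattice* is an $R$-module $M$ with a basis $x_i=w_iX^{\alpha_i}$, where $(w_i)$ is a basis of $V$. It is *integral* if $q(M)\subset R$.

For $0\le\varepsilon\le e$, an integral lattice has *depth* $\varepsilon$ if $B=t^{-\varepsilon}b_q$ is unimodular on it. This is a reformulation of the compatible norms of [V, Definition 4.1]. We have
$$B(x,x)=r\,q(x),\qquad\text{where } r=2t^{-\varepsilon}\in R .$$

**Lemma 1.2.** *Let $0\le\varepsilon\le e$.*

1. *Every class in $W_\varepsilon$ is represented by a space with a lattice of depth $\varepsilon$.*
2. *Suppose $V$ has an integral lattice for which the entries of the inverse Gram matrix of $b_q$ have order at least $-\varepsilon$. Then the class of $V$ lies in $W_\varepsilon$.*
3. *If $V$ is hyperbolic of dimension $2n$, every lattice has a basis whose first $n$ vectors span a submodule on which $q$ vanishes.*

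*Proof.* (1) Suppose $v(ab)\ge-2\varepsilon$ and $v(4ab)>0$. Take the standard basis of $[a,b]$, and choose $\alpha_1+\alpha_2=-\varepsilon$ with $2\alpha_1\le v(a)$ and $2\alpha_2\le v(b)$. Then $B(x_1,x_2)=1$, and $\det B=4ab-1$ is a unit. For $\varepsilon=e$ and the form $\langle a\rangle$, take $\alpha_1=v(a)/2$. Now form orthogonal sums, noting that $-[a,b]=[-a,-b]$.

(2) We may assume $\varepsilon<e$. Apply Lemma 1.1(2) to $b_q$. A block of size 1 would be $2q(x)$, of order at least $e$, which the hypothesis excludes. In a block with basis $x,y$, the entry $\beta=b_q(x,y)$ has order at most $\varepsilon$. The corresponding plane is $[q(x),q(y)/\beta^2]$. The product of its two coefficients has degree 0 and order at least $-2\varepsilon$, hence value at least $-2\varepsilon$.

(3) Apply Lemma 1.1(1) to a map from a free module of rank $n$ whose image spans a maximal totally isotropic subspace. ∎

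### 1.3 Standard algebras

Let $\lambda=\varepsilon-\delta$, with $0<\lambda\le e/2$, and put
$$\Lambda=R/t^\lambda R,\qquad N=R/t^{2\lambda}R .$$
Both rings have characteristic 2. Write $p\mapsto\bar p$ for the reduction map $N\to\Lambda$.

We make $N$ a $\Lambda$-algebra by $c\cdot p=c^2p$; the dot always denotes this action. We halve the degrees in $N$, so that $N_\gamma=F_{\ge2\gamma}/F_{\ge2\gamma+2\lambda}$. Then
$$T_{\varepsilon,\delta}=(N\otimes_\Lambda N)_{-\varepsilon}.\tag{1.1}$$
Indeed, send $a\otimes b$ to $aX^{2\gamma}\otimes bX^{2\gamma'}$, where $\gamma+\gamma'=-\varepsilon$, $2\gamma\le v(a)$ and $2\gamma'\le v(b)$. Moving a power of $t$ across the tensor sign shows that this does not depend on $\gamma$. The defining relations are respected, and setting $X=1$ gives the inverse map.

The $\Lambda$-module $N$ need not be free, so we approximate it by free modules. A *standard algebra* is a graded $\Lambda$-algebra
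$$A=\Lambda[Y_1,\dots,Y_m]/(Y_i^2-\bar p_i),\qquad p_i\in N,$$
together with the homomorphism $f\colon A\to N$ given by $Y_i\mapsto p_i$. Every $x\in A$ satisfies $x^2=\overline{f(x)}$. Hence $x$ is a unit if and only if $f(x)$ is. A *monomial* is an element $t^\mu u$, with $u$ a unit and $0\le\mu\le\lambda$; in particular 0 is a monomial.

Morphisms of standard algebras are required to commute with the maps to $N$. A morphism $A\to A'$ between algebras with the same number of variables is *triangular* if it has the form
$$Y_i\mapsto g_i+h_iY'_i,$$
where $g_i,h_i$ involve only $Y_1',\dots,Y'_{i-1}$ and $h_i$ is a monomial. Composites of triangular morphisms are triangular.

**Lemma 1.3.** *Every $x\in A$ becomes a monomial under some triangular morphism. Consequently $N$ is the filtered colimit of the standard algebras.*

*Proof.* We use induction on $m$, the case $m=0$ being clear. Write $x=x_0+x_1Y_m$. By induction, applied twice, we may assume that $x_0$ and $x_1$ are monomials in the first $m-1$ variables. If $x\ne0$, then $x=t^\mu Z$ with $Z=x_0'+x_1'Y_m$, where one of $x_0',x_1'$ is a unit.

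If $x'_1$ is not a unit, then $Z$ is a unit and we are done. Otherwise $Z$ can replace $Y_m$ as the last variable. Write $f(Z)=t^\nu\cdot p$ with $p$ a unit of $N$. Introduce a new last variable $Y'_m$ attached to $p$, and send $Z$ to $t^\nu Y'_m$. This morphism is triangular and makes $x$ a monomial.

If $f(x)=0$, the resulting monomial must be 0. So every element of $\ker f$ is killed by a morphism, and parallel morphisms can be equalised. Two standard algebras map to their tensor product, and every element of $N$ comes from a standard algebra. The second assertion follows. ∎

## 2. Structure of the subquotients

We omit the indices of $T$ and $S$ when they are $(\varepsilon,\delta)$. The expressions defining $\psi$ and $\wp$ are biadditive in $S$, since their cross terms lie in $2T+(1+\sigma)T$. They also respect the other relations, so both operators are well defined.

### 2.1 Case 1: if $\varepsilon\le2\delta$

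Here $2\lambda\le\varepsilon\le e$. Let $M$ be a lattice of depth $\varepsilon$. Since $b_q(M,M)\subset t^{2\lambda}R$, the form $q$ induces a *linear* map $M/t^\lambda M\to N$.

Let $(x_i)$ be a basis of $M$ and $(x_i^\#)$ its dual basis for $B$. The tensor $\sum x_i\otimes x_i^\#$ has degree $-\varepsilon$ and does not depend on the basis. We may therefore define
$$\kappa(M)=\sum_i q(x_i)\otimes q(x_i^\#)\in T .$$

**Lemma 2.1.** *This construction induces a homomorphism $\kappa\colon W_\varepsilon/W_\delta\to K_{\varepsilon,\delta}$ satisfying (0.1).*

*Proof.* The invariant is additive for orthogonal sums, and unchanged when $q$ is replaced by $-q$. Suppose the space is hyperbolic, and choose a basis as in Lemma 1.2(3). For $i>n$, the vector $x_i^\#$ lies in the span of $x_1,\dots,x_n$. So every term of $\kappa(M)$ vanishes. With Lemma 1.2(1), this shows that $\kappa$ is well defined on $W_\varepsilon$.

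Put $\Delta=1-4ab$. The dual basis in $[a,b]$ is $(w_2-2bw_1)/\Delta$, $(w_1-2aw_2)/\Delta$, on which $q$ takes the values $-b/\Delta$ and $-a/\Delta$. In $\langle a\rangle$ the dual vector is $w_1/2a$. This proves (0.1), and shows that $\kappa(W_\delta)=0$. Finally, $\psi\kappa\langle a\rangle=0$, and
$$\psi\kappa[a,b]=a\otimes b\Delta^{-2}+b\otimes a\Delta^{-2}=0\quad\text{in }S.\qquad∎$$

**Proposition 2.2.** *The map $\kappa$ is injective.*

*Proof.* Suppose $\kappa(M)=0$. By Lemma 1.3, the linear map induced by $q$ lifts to a map $g\colon M/t^\lambda M\to A$, where $A$ is standard and $g\otimes g$ kills $\sum x_i\otimes x_i^\#$. We may assume that the rank of $A$ is at least that of $M$.

Choose bases such that $g(x_i)=t^{\lambda_i}y_i$ with $0\le\lambda_i\le\lambda$. Then $q(x_i)$ has order at least $2\lambda_i$. Let $(c_{ij})$ be the inverse Gram matrix of $B$. The condition on $g\otimes g$ says that
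$$t^{\lambda_i+\lambda_j}c_{ij}\in t^\lambda R\qquad\text{for all }i,j .$$

The lattice with basis $t^{-\lambda_i}x_i$ is integral, because $\varepsilon\ge2\lambda$. Its inverse Gram matrix for $b_q$ has entries $t^{\lambda_i+\lambda_j-\varepsilon}c_{ij}$, of order at least $\lambda-\varepsilon=-\delta$. By Lemma 1.2(2), the Witt class lies in $W_\delta$. ∎

**Proposition 2.3.** *The map $\kappa$ is surjective.*

*Proof.* For a standard algebra $A$, the formula
$$y\otimes y'\mapsto y\otimes y'+r\overline{f(y')}\,(y\otimes y)$$
defines a map on $(A\otimes A)_{-\varepsilon}$ with values modulo the image of $1+\sigma$. These maps are natural in $A$, and their colimit is $\psi$. So an element of $K_{\varepsilon,\delta}$ comes from a tensor $z$ in the kernel of one of them. The formula shows that $z$ is symmetric.

Write $z=\sum z_{ij}\,y_i\otimes y_j$ in block diagonal form, and put $p_i=f(y_i)$. Elements in the image of $1+\sigma$ have zero diagonal, so
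$$z_{ii}=r\sum_jz_{ij}^2\,\bar p_j\qquad\text{in }\Lambda.\tag{2.1}$$
Each block satisfies (2.1) separately. It is thus enough to realise $\sum z_{ij}\cdot(p_i\otimes p_j)$ for a single block.

*Invertible blocks.* Let $B$ be the bilinear form with matrix $(z_{ij})^{-1}$. The maps
$$y\mapsto B(y,y)\qquad\text{and}\qquad\sum c_iy_i\mapsto r\sum c_i^2\bar p_i$$
are both semilinear for the squaring map. By (2.1), they agree on the basis $(\sum_jz_{ij}y_j)_i$. Hence $B(y_i,y_i)=r\bar p_i$.

Lift the $p_i$ and the off-diagonal entries of $B$ to $R$. Define a quadratic form by $q(y_i)=p_i$ and $b_q(y_i,y_j)=t^\varepsilon B(y_i,y_j)$ for $i\neq j$. Then $t^{-\varepsilon}b_q$ reduces to $B$. We obtain a lattice of depth $\varepsilon$ with the required invariant.

*Noninvertible blocks of size 1.* Equation (2.1) gives $z_{11}(1-rz_{11}\bar p_1)=0$, so $z_{11}=0$.

*Blocks of size 2.* Put $h=z_{12}$. The diagonal entries are not units, so we can set
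$$w=r\bar p_2\,(1-rz_{11}\bar p_1)^{-1}.$$
Then (2.1) gives $z_{11}=h^2w$. Replace $p_1$ by $h\cdot p_1$, and the block by the invertible matrix $\left(\begin{smallmatrix}w&1\\1&z_{22}\end{smallmatrix}\right)$. This changes neither the tensor in $T$ nor the equation (2.1) for $i=2$. The equation for $i=1$ still holds, because
$$r(w^2h^2\bar p_1+\bar p_2)=w\,rz_{11}\bar p_1+w(1-rz_{11}\bar p_1)=w.$$
We are thus reduced to the invertible case. ∎

This proves Theorem A(a).

### 2.2 Case 2: if $\varepsilon\le e/2$

For use in Section 4, we also allow $\delta<0$ here. In general, $C_{\varepsilon,\delta}$ denotes the quotient of $S$ by the elements $a\otimes(b-ab^2)$ with $v(ab)\ge-\varepsilon$.

**Proposition 2.4.** *If $0\le\varepsilon\le e/2$ and $0<\varepsilon-\delta\le e/2$, then $a\otimes b\mapsto[a,b]$ induces an isomorphism $C_{\varepsilon,\delta}\simeq W_\varepsilon/W_\delta$.*

*Proof.* Suppose $v(ab),v(a'b)\ge-2\varepsilon$. Then $\Delta=1-4ab$ and $\Delta'=1-4a'b$ are units, and
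$$[a,b]\perp[a',b]\simeq[a+a',b]\perp[-a'/\Delta',\,-4ab^2/\Delta].\tag{2.2}$$
If $w_1,\dots,w_4$ is the standard basis on the left, a standard basis on the right is
$$w_1+w_3,\qquad w_2,\qquad (w_3-2a'w_4)/\Delta',\qquad w_4-(w_2-2bw_1)/\Delta.$$
Since $v(4aa'b^2)\ge2e-4\varepsilon\ge-2\delta$, the last form in (2.2) lies in $W_\delta$. Moreover $[a,b]\simeq[b,a]$ and $[c^2a,b]\simeq[a,c^2b]$, and $[a,b-ab^2]$ has the isotropic vector $(-b,1)$. So the map is well defined, and it is clearly surjective.

Let $\sum_{i=1}^na_i\otimes b_i$ lie in the kernel. After adding terms with $v(a_ib_i)\ge-2\delta$, we may assume that the orthogonal sum of the $[a_i,b_i]$ is hyperbolic. Let $M$ be its lattice from Lemma 1.2(1).

The ring $R/rR$ has characteristic 2, and $B$ is alternating on $M/rM$. We have
$$q(x+ry)=q(x)+2B(x,y)+r^2q(y),$$
and both 2 and $r^2$ have order at least $e\ge2\lambda$. Hence $q$ induces a map $M/rM\to N$. To a symplectic basis $(x_i,y_i)$ of $M/rM$, attach
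$$\theta=\sum_iq(x_i)\otimes q(y_i)\in C_{\varepsilon,\delta}.$$
For the standard basis, $\theta$ is the given element. The following changes of basis preserve $\theta$.

* Permuting the pairs, exchanging $x_i$ and $y_i$, or replacing them by $cx_i,c^{-1}y_i$ for a unit $c$.
* Replacing $x_i,y_j$ by $x_i+cx_j,\ y_j+cy_i$, where $i\ne j$. This adds $c^2q(x_j)\otimes q(y_i)+q(x_j)\otimes c^2q(y_i)=0$.
* Replacing $x_i$ by $x_i+cy_i$. With $a=q(y_i)$ and $X=1$, this adds $(c+ac^2)\otimes a$. The element $ac$ has degree $-\varepsilon$ in $R$, so $v(ac)\ge-\varepsilon$, and the added term is zero in $C_{\varepsilon,\delta}$.

These changes can turn any vector with a unit coordinate into $x_1$. The first kind makes its $x_1$-coordinate equal to 1. The second, combined with exchanges, clears its coordinates in the other pairs. The third clears its $y_1$-coordinate.

Apply this to the first of the $n$ vectors given by Lemma 1.2(3). The other vectors are orthogonal to $x_1$. After subtracting multiples of $x_1$, they lie in the span of the remaining pairs, and they stay independent modulo nonunits. By induction we reach a symplectic basis with $q(x_i)=0$ for all $i$. Hence $\theta=0$. ∎

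This proves Theorem A(b).

### 2.3 Case 3: if $\delta<e/2<\varepsilon$

*Proof of Theorem A(c).* The exact sequence follows from (a) and (b). An extension of one $\mathbb F_2$-vector space by another is classified by the map that lifts an element of the quotient and doubles it.

The rule $a\otimes b\mapsto a\otimes2b$ defines a homomorphism $T_{\varepsilon,e/2}\to T_{e/2,\delta}$. Both this map and $\kappa$ are compatible with increasing $\varepsilon$, so we may assume $\varepsilon=e$. It then suffices to consider a generator $\langle a\rangle$, for which $\kappa\langle a\rangle=a\otimes\frac1{4a}$. The basis $(1,0)$, $\frac1{2a}(1,1)$ gives $\langle a,a\rangle\simeq[a,\frac1{2a}]$, as required. ∎

## 3. The powers of the fundamental ideal

The passage from tensors to differential forms, and the use of leading coefficients below, adapt Kato's method [K].

### 3.1 Logarithmic forms

There is an isomorphism
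$$\Omega^1_{N/\Lambda}\simeq N\otimes_{\mathcal O}\Omega^1(\log),$$
where $\mathcal O=R_0$ maps to $N$ by reduction. It comes from the derivation $aX^\gamma\mapsto aX^\gamma\otimes\operatorname{dlog}a$, whose additivity follows by factoring out a summand of least value. The inverse sends $\operatorname{dlog}a$ to $du/u$, with $u=aX^{v(a)}$. It respects the relations because powers of $t$ are squares.

Thus $\Omega^n_{\varepsilon,\delta}$ is the part of degree $-\varepsilon$ of $\Omega^n_{N/\Lambda}$. Let $\Phi$ be the inverse Cartier operator, with values modulo exact forms:
$$\Phi(x\,dy_1\wedge\dots\wedge dy_n)=x^2y_1\cdots y_n\,dy_1\wedge\dots\wedge dy_n .$$
The operators of Theorem B are $\psi(z)=z+r\cdot\Phi(z)$ and $\wp(z)=t^{\varepsilon/2}\cdot z+\Phi(z)$. In the second formula, $z$ has degree $-\varepsilon/2$ and is taken modulo $t^{\lambda/2}\cdot\Omega^n_{N/\Lambda}$.

**Lemma 3.1.**

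1. *For $\delta<\eta<\varepsilon$, the sequence $0\to\Omega^n_{\eta,\delta}\to\Omega^n_{\varepsilon,\delta}\to\Omega^n_{\varepsilon,\eta}\to0$ is exact. It remains exact modulo exact forms.*
2. *The group $Z^n$ of closed forms in $\Omega^n_{\varepsilon,\delta}$ is generated by the exact forms and the forms $c^2\omega$ with $v(c)\ge-\varepsilon$.*
3. *For $0\le\delta<\varepsilon\le e/2$, the map $\wp\colon\Omega^n_{\varepsilon/2,\delta/2}\to\Omega^n_{\varepsilon,\delta}/d\Omega^{n-1}_{\varepsilon,\delta}$ is injective.*

*Proof.* For a standard algebra $A$, the de Rham complex has the $\Lambda$-basis $Y_{U'}dY_U$, indexed by subsets $U,U'$ of $\{1,\dots,m\}$. It is the tensor product of the complexes for one variable. Hence it is the direct sum of the span of the $Y_UdY_U$, with zero differential, and a split acyclic complex spanned by the other basis vectors.

Passing to the colimit gives (2). It also shows that $\Omega^n_{N/\Lambda}$ and $\Omega^n_{N/\Lambda}/d\Omega^{n-1}_{N/\Lambda}$ are flat over $\Lambda$. To get (1), tensor these modules with
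$$0\to\Lambda/t^{\eta-\delta}\xrightarrow{\ t^{\varepsilon-\eta}\ }\Lambda\to\Lambda/t^{\varepsilon-\eta}\to0 .$$

For (3), suppose that $\wp(z)=0$ and $z\notin t^{\lambda/2}\cdot\Omega^n_{N/\Lambda}$. Lift $z$ and the equation to a standard algebra $A$, and write $z=\sum z_U\,dY_U$. Order the sets $U$ by $\sum_{i\in U}2^i$, and let $U$ be the largest one with $z_U\notin t^{\lambda/2}A$. After a triangular morphism, we may assume that no further triangular morphism lowers $U$.

A triangular morphism sends $dY_U$ to a monomial times $dY'_U$, plus smaller terms. By Lemma 1.3 we can therefore make $z_U$ a monomial modulo $t^{\lambda/2}$. By minimality, $z_U=t^\mu u$ with $u$ a unit and $\mu<\lambda/2$.

The coefficient of $Y_UdY_U$ in $\Phi(z)$ is $z_U^2$, which has order $2\mu<\lambda$. Its coefficient in $t^{\varepsilon/2}z$ has order at least $\mu+\varepsilon/2>2\mu$. Its coefficient in an exact form is zero. This contradicts $\wp(z)=0$. ∎

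Let $c\in F^\times$ act on Witt classes by scaling, and on $T$ by $a\otimes b\mapsto ca\otimes c^{-1}b$. The maps $\sigma,\psi,\wp$ and the isomorphisms of Theorem A(a) and (b) are equivariant.

We also write $I$ for the augmentation ideal of $\mathbb Z[F^\times]$, which maps onto the fundamental ideal. For a module $Q$, put $\operatorname{gr}^nQ=I^nQ/I^{n+1}Q$. Abbreviate $\Omega^\bullet_{\varepsilon,\delta}$ to $\Omega$, and let $T^\sigma$ be the group of symmetric tensors.

**Lemma 3.2.** *We have*
$$\operatorname{gr}T=\Omega,\qquad \operatorname{gr}(T/T^\sigma)=\Omega/Z,\qquad \operatorname{gr}S=\Omega/d\Omega .$$
*The maps $1+\sigma$, $\psi$, $\wp$ induce $d$, $\psi$, $\wp$. If $0\le\delta<\varepsilon\le e/2$, then $\operatorname{gr}C_{\varepsilon,\delta}$ is the cokernel of $\wp$ on differential forms.*

*Proof.* The kernel $J$ of the multiplication $N\otimes_\Lambda N\to N$ is generated by the elements $1+u\otimes u^{-1}$, with $u$ a unit. Hence $I^nT=(J^n)_{-\varepsilon}$. For a standard algebra,
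$$A\otimes A=A[\xi_1,\dots,\xi_m]/(\xi_i^2),\qquad \xi_i=Y_i\otimes1+1\otimes Y_i.$$
So the natural map $\Omega^n_{N/\Lambda}\to J^n/J^{n+1}$ is a colimit of isomorphisms. This gives $\operatorname{gr}T=\Omega$, with $\langle\!\langle a\rangle\!\rangle$ acting as multiplication by $\operatorname{dlog}a$. The assertions about the three operators follow from equivariance and their values on $1\otimes c$. Note that $1+\sigma$ raises the filtration by one.

Leading forms of symmetric tensors are closed. Conversely, by Lemma 3.1(2), every closed form is such a leading form: use $I$-multiples of $(1+\sigma)(1\otimes c)$ and of $1\otimes c^2$. This computes $\operatorname{gr}(T/T^\sigma)$.

Suppose that $(1+\sigma)y\in I^nT$ and $y\in I^kT$ with $k<n-1$. The leading form of $y$ is closed, so subtracting a symmetric tensor moves $y$ into $I^{k+1}T$. Therefore $(1+\sigma)T\cap I^nT=(1+\sigma)I^{n-1}T$, which computes $\operatorname{gr}S$.

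Finally, Lemma 3.1(3) gives $\wp^{-1}(I^nS)=I^nT_{\varepsilon/2,\delta/2}$, which computes $\operatorname{gr}C_{\varepsilon,\delta}$. ∎

### 3.2 Comparison with Witt classes

From now on, $0\le\delta<\varepsilon\le e$. Put $W^n_\varepsilon=I^{n-1}W_\varepsilon$ for $\varepsilon<e$, put $W_e^n=I_q^n$, and define
$$G^n_{\varepsilon,\delta}=W^n_\varepsilon/(W_\varepsilon^{n+1}+W_\delta^n).$$

**Lemma 3.3.** *We have $W_\delta\cap I_q^2=IW_\delta$.*

*Proof.* Modulo $IW_\delta$, we have
$$[a,b]\equiv[1,ab],\qquad [1,c]+[1,c']\equiv[1,c+c'-4cc'].$$
The second congruence follows from (2.2) in characteristic 2, and from $[1,c]=\langle\!\langle1-4c\rangle\!\rangle$ in characteristic 0. So every class in $W_\delta$ is congruent to some $[1,c]$. If the class lies in $I^2_q$, this binary form has trivial discriminant and is hyperbolic. ∎

Call the pair $(\varepsilon,\delta)$ *linear* if $\varepsilon\le2\delta$ and $2\varepsilon\le e+\delta$. For a linear pair, $\varepsilon<e$ and the quadratic term of $\psi$ vanishes. Theorem A(a) then gives
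$$W_\varepsilon/W_\delta\simeq(1+\sigma)T\simeq T/T^\sigma.$$

**Proposition 3.4.** *If $\varepsilon\le e/2$, or if $(\varepsilon,\delta)$ is linear, the natural surjection $G^{n+1}_{\varepsilon,\delta}\to\operatorname{gr}^n(W_\varepsilon/W_\delta)$ is bijective for all $n\ge0$.*

*Proof.* This is clear for $n=0$, and follows from Lemma 3.3 for $n=1$.

Let $E$ be the exterior algebra of $F^\times/F^{\times2}$ over $\mathbb F_2$. Theorem A and Lemma 3.3 give $2W_\varepsilon\subset IW_\delta$. Since $\langle\!\langle a,a\rangle\!\rangle=2\langle\!\langle a\rangle\!\rangle$, multiplication by the forms $\langle\!\langle a\rangle\!\rangle$ makes $\bigoplus_nG^{n+1}_{\varepsilon,\delta}$ an $E$-module generated in degree $n=0$.

By its definition, $\Omega$ is an $E$-module with generators in degree 0 and relations in degree 1. Its submodules $Z$ and $d\Omega+\operatorname{im}\wp$ are generated in degrees at most 1. By Lemma 3.2, the module $\operatorname{gr}(W_\varepsilon/W_\delta)$ is therefore generated by its degree 0 part, with relations in degree 1. These relations already hold in $G^2_{\varepsilon,\delta}$, by the case $n=1$. So the surjection has an inverse. ∎

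For $\varepsilon\le2\delta$, let $\nu^n_{\varepsilon,\delta}$ be the kernel in Theorem B. By (0.1), $\kappa(W^n_\varepsilon)\subset I^nT$. Taking leading forms gives a map
$$\kappa^n\colon G^n_{\varepsilon,\delta}\to\nu^n_{\varepsilon,\delta}.$$
For a linear pair, Proposition 3.4 identifies it with $d\colon\Omega^{n-1}/Z^{n-1}\to d\Omega^{n-1}$, so it is bijective.

For $\delta<\eta<\varepsilon\le2\delta$, Lemma 3.1(1) gives a commutative diagram with exact rows:
$$\begin{array}{ccccccccc}&&G^n_{\eta,\delta}&\to&G^n_{\varepsilon,\delta}&\to&G^n_{\varepsilon,\eta}&\to&0\\&&\downarrow&&\downarrow&&\downarrow\\0&\to&\nu^n_{\eta,\delta}&\to&\nu^n_{\varepsilon,\delta}&\to&\nu^n_{\varepsilon,\eta}.\end{array}\tag{3.1}$$
If the outer vertical maps are bijective, so is the middle one.

The next proof uses Kato's theorem ([K]; see also [BK, Theorem 2.1]). It states that, for every field $k$ of characteristic 2, the map $\operatorname{dlog}$ is an isomorphism
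$$K^M_j(k)/2\xrightarrow{\ \sim\ }\nu^j(k):=\ker\bigl(1-\Phi\colon\Omega^j_k\to\Omega^j_k/d\Omega^{j-1}_k\bigr).$$

**Proposition 3.5.** *If $\operatorname{char}F=0$ and $e/2\le\delta<e$, then $\kappa^n$ is bijective for the pair $(e,\delta)$.*

*Proof.* Let $\Gamma'$ be the convex subgroup of those $\gamma$ such that $j|\gamma|<e-\delta$ for all $j\in\mathbb N$. Let $\mu$ run through the elements with $\Gamma'<\mu<e-\delta$.

The points $e-\mu,\ e-2\mu,\ e-4\mu,\dots$ divide $(e-\mu,\delta)$ into finitely many linear pairs. By (3.1), $\kappa^n$ is bijective for $(e-\mu,\delta)$. Now take the colimit of (3.1), with $\varepsilon=e$ and $\eta=e-\mu$, as $\mu$ decreases. It remains to prove that
$$G:=\varinjlim G^n_{e,e-\mu}\longrightarrow\nu:=\varinjlim\nu^n_{e,e-\mu}$$
is bijective.

Let $\mathfrak p=\{x\mid v(x)>\Gamma'\}$, a prime ideal containing 2, and let $k$ be the fraction field of $\mathcal O/\mathfrak p$. Multiplication by 4 identifies $\varinjlim\Omega^n_{e,e-\mu}$ with $(\mathcal O/\mathfrak p)\otimes\Omega^n(\log)$.

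This module is torsion-free. Indeed, if $0\le v(c)=2h\in\Gamma'$, multiplication by $c$ maps $\Omega^n_{e,e-\mu+h}$ isomorphically onto $\Omega^n_{e-h,e-\mu}$. The latter embeds in $\Omega^n_{e,e-\mu}$ by Lemma 3.1(1), and $\mu-h>\Gamma'$. Consequently $\nu$ embeds in $k\otimes\Omega^n(\log)$.

Choose elements $\pi_j$ forming a basis of $F^\times/F^{\times2}\mathcal O_{\mathfrak p}^\times$. The relations defining $\Omega^1(\log)$ are homogeneous in $(a,b)$, so its localisation at $\mathfrak p$ is the analogous module for $\mathcal O_{\mathfrak p}$. Modulo $\mathfrak p$, these relations become $\operatorname{dlog}(1+\mathfrak p)=0$ and the usual relations of $\Omega^1_k$. Hence
$$k\otimes\Omega^n(\log)=\bigoplus_U\Omega_k^{n-|U|}\wedge\operatorname{dlog}\pi_U,$$
where $U$ runs through the finite sets of indices and $\operatorname{dlog}\pi_U=\bigwedge_{j\in U}\operatorname{dlog}\pi_j$. The operators $d$ and $\Phi$ act componentwise. So $\nu$ embeds in $\bigoplus_U\nu^{n-|U|}(k)$.

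For $x\in\mathfrak p$, the form $\langle\!\langle1+x\rangle\!\rangle=[1,-x/4]$ lies in some $W_{e-\mu}$. We therefore get a homomorphism
$$\bigoplus_UK^M_{n-|U|}(k)/2\to G,\qquad\{\bar u_1,\bar u_2,\dots\}\mapsto\langle\!\langle u_1,u_2,\dots\rangle\!\rangle\prod_{j\in U}\langle\!\langle\pi_j\rangle\!\rangle,$$
where the $u_i\in\mathcal O_{\mathfrak p}^\times$ are arbitrary lifts. It is surjective, because $\langle\!\langle\pi,\pi\rangle\!\rangle=\langle\!\langle-1,\pi\rangle\!\rangle$ and $-1\in1+\mathfrak p$.

Since $\kappa\langle1\rangle=1\otimes\frac14$, the composite
$$\bigoplus_UK^M_{n-|U|}(k)/2\twoheadrightarrow G\to\nu\hookrightarrow\bigoplus_U\nu^{n-|U|}(k)$$
is $\operatorname{dlog}$. It is bijective by Kato's theorem. Hence so is $G\to\nu$. ∎

### 3.3 Proof of Theorem B

Assume first that $\varepsilon\le e/2$, or that $\varepsilon=e$ and $\delta\ge e/2$. We claim that
$$W^n_\varepsilon\cap W_\delta=W^n_\delta.\tag{3.2}$$
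Let $\xi$ lie in the left side. This involves only finitely many elements of $F$, so we may assume that $F$ is finitely generated.

By Proposition 3.4 or 3.5, the image of $\xi$ in $G^n_{\varepsilon,\delta}$ is zero. Thus $\xi\in W^n_\delta+(W_\varepsilon^{n+1}\cap W_\delta)$. Repeating the argument gives $\xi\in W^n_\delta+W^m_\varepsilon$ for every $m$. It is now enough to find $s$ with $I^sW_q(F)\subset W_0$, since then $W_\varepsilon^{n+s}\subset W^n_0\subset W^n_\delta$.

In characteristic 2, we have $I^s=0$ as soon as $2^s>[F:F^2]$.

In characteristic 0, the field $L=F(\sqrt{-3})$ has finite cohomological 2-dimension. The Milnor conjecture [Vo, OVV] gives $I^s(L)/I^{s+1}(L)\simeq H^s(L,\mathbb Z/2)$. The Arason–Pfister theorem gives $\bigcap_sI^s(L)=0$ (see [EKM]). So $I^s(L)=0$ for large $s$. The kernel of $W(F)\to W(L)$ is generated by $\langle1,3\rangle=[1,1]$ as an ideal, and hence lies in $W_0$. This proves (3.2).

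In characteristic 2, $I^n_q$ is the union of the $W^n_\varepsilon$, so (3.2) gives $I_q^n\cap W_\delta=W^n_\delta$. In characteristic 0, apply (3.2) to $(e,\delta)$ if $\delta\ge e/2$, and otherwise to $(e,e/2)$ and then to $(e/2,\delta)$. This proves the first assertion of the theorem.

It follows that $G^n_{\varepsilon,\delta}=H^n_\varepsilon/H^n_\delta$, and that the top row of (3.1) is short exact. The cokernel formula now follows from Proposition 3.4 and Lemma 3.2.

For the kernel formula, suppose $\varepsilon\le2\delta$.

* If $\varepsilon\le e/2$, the pair is linear, and the formula is already proved.
* If $\delta\ge e/2$, use Proposition 3.5. For $\varepsilon<e$, apply it to $(e,\delta)$ and $(e,\varepsilon)$ and take kernels in (3.1).
* If $\delta<e/2<\varepsilon$, combine the two preceding cases by (3.1) with $\eta=e/2$. ∎

## 4. Relation with Verstraete's results

### 4.1 The graded pieces

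Let $\mathsf F$ be the graded field associated with $v$, and let $\varepsilon>0$. As $\delta$ increases to $\varepsilon$, the colimit of the $T_{\varepsilon,\delta}$ is the part of degree $-2\varepsilon$ of $\mathsf F\otimes_{\mathsf F^2}\mathsf F$. It vanishes unless $2\varepsilon\in\Gamma_F$. In that case it is a direct sum of copies of $\overline F\otimes_{\overline F^2}\overline F$, indexed by $\gamma\in\Gamma_F/2\Gamma_F$, and $\sigma$ sends the index $\gamma$ to $-2\varepsilon-\gamma$.

For $\varepsilon<e$, the colimit of the $K_{\varepsilon,\delta}$ is the image of $1+\sigma$. If $\varepsilon\notin\Gamma_F$, the indices are exchanged in pairs, and each pair contributes $\overline F\otimes_{\overline F^2}\overline F$. If $\varepsilon\in\Gamma_F$, each index is fixed and contributes $\overline F\wedge_{\overline F^2}\overline F$.

For $\varepsilon=e$, the operator $\psi$ becomes Kato's operator on each summand, whose kernel is $W(\overline F)$. The three kinds of graded pieces in [V] are thus limits of the single formula in Theorem A(a).

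### 4.2 An application

Suppose that $F$ is Henselian. Then $[a,b]$ is hyperbolic whenever $v(ab)>0$, so $W_\delta=0$ for $\delta<0$. Proposition 2.4 therefore computes $W_\varepsilon$ itself for $0\le\varepsilon<e/2$. In characteristic 2 this covers the whole filtration. In characteristic 0 we obtain the following.

**Corollary 4.1.** *Let $F$ be Henselian of characteristic 0. Let $\mathcal C$ be the abelian group with generators $\{a,b\}$, for $v(ab)\ge-e$, and relations*
$$\{a,b\}=\{b,a\},\qquad\{c^2a,b\}=\{a,c^2b\},$$
$$\{a,b\}+\{a',b\}=\{a+a',b\}+\{a',4ab^2\},$$
$$\{a,b\}=0\ \text{ if }v(ab)>0,\qquad\{a,b-ab^2\}=0\ \text{ if }v(ab)\ge-e/2 .$$
*Then $\{a,b\}\mapsto[a,b]$ is an isomorphism $\mathcal C\simeq W_{e/2}$.*

*Choose $a_i\in F^\times$ such that the tensors $a_i\otimes\frac1{4a_i}$ form an $\mathbb F_2$-basis of $K_{e,e/2}$. Then $W_q(F)$ is obtained from $\mathcal C$ by adjoining generators $g_i=\langle a_i\rangle$, subject only to the relations $2g_i=\{a_i,\frac1{2a_i}\}$.*

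*Proof.* By Proposition 2.4, $W_0\simeq C_{0,-e/2}$. In particular $[a,b]$ is biadditive for $v(ab)\ge0$. In this range it is therefore unchanged when a coefficient is multiplied by a unit of residue 1. So the last term of (2.2) equals $[a',4ab^2]$, and all the stated relations hold in $W_{e/2}$.

Let $\mathcal C_0\subset\mathcal C$ be generated by the symbols with $v(ab)\ge0$. The isomorphism $C_{0,-e/2}\to W_0$ factors through a surjection onto $\mathcal C_0$. Hence $\mathcal C_0\simeq W_0$. The quotient $\mathcal C/\mathcal C_0$ has the same presentation as $C_{e/2,0}\simeq W_{e/2}/W_0$. This proves the first assertion.

By Theorem A(a), the elements $a_i$ exist, and the classes $\langle a_i\rangle$ form a basis of $W_q(F)/W_{e/2}$. Their doubles were computed in §2.3. The second assertion follows. ∎

## References

[Ar] J. K. Arason, *The Witt group of a discretely valued field*, report RH-05-2016, University of Iceland.

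[AJ] R. Aravire and B. Jacob, *Versions of Springer's theorem for quadratic forms in characteristic 2*, Amer. J. Math. 118 (1996).

[BK] S. Bloch and K. Kato, *p-adic étale cohomology*, Publ. Math. IHÉS 63 (1986).

[EKM] R. Elman, N. Karpenko and A. Merkurjev, *The algebraic and geometric theory of quadratic forms*, Amer. Math. Soc., 2008.

[ET] M. A. Elomary and J.-P. Tignol, *Springer's theorem for tame quadratic forms over Henselian fields*, Math. Z. 269 (2011).

[ILM] D. Izquierdo, G. Lucchini Arteche and G. Manzano Flores, *On the cohomological dimension of Henselian valued fields*, arXiv:2610.37961.

[J] B. Jacob, *Quadratic forms over dyadic valued fields I. The graded Witt ring*, Pacific J. Math. 126 (1987).

[K] K. Kato, *Symmetric bilinear forms, quadratic forms and Milnor K-theory in characteristic two*, Invent. Math. 66 (1982).

[KLS] K. Kato, I. Leal and T. Saito, *Refined Swan conductors mod p of one-dimensional Galois representations*, Nagoya Math. J. 236 (2019).

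[OVV] D. Orlov, A. Vishik and V. Voevodsky, *An exact sequence for $K^M_*/2$ with applications to quadratic forms*, Ann. of Math. 165 (2007).

[Sp] T. A. Springer, *Quadratic forms over fields with a discrete valuation I*, Indag. Math. 17 (1955).

[V] J. Verstraete, *Arason's filtration of the Witt group of dyadic valued fields*, J. Algebra (2019), doi:10.1016/j.jalgebra.2018.10.026; arXiv:1901.00789.

[Vo] V. Voevodsky, *Motivic cohomology with $\mathbb Z/2$-coefficients*, Publ. Math. IHÉS 98 (2003).
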